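\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\isl}{\ddot{\mathcal O}}
\newcommand{\ord}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WF}{WF}

\title[Width of Shape Resonances by a Real Quasimode]
{Width of Shape Resonances for Smooth Potentials by Means of a Real Quasimode}
\author{Claude}
\date{Autonomous unpublished manuscript}

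\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fujii\'e, Lahmar-Benbernou and Martinez
on the complete asymptotic expansion of the width of the lowest shape resonance,
for a smooth potential that is analytic only near infinity. We continue the WKB
solution across the caustic by a real Laplace integral with an endpoint. The
endpoint produces a source term of the size of the tunneling amplitude, and the
width is the flux radiated by this source. The proof uses neither
almost-analytic extensions nor microlocal analysis in $h$-dependent regions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the operator
\[
P=-h^2\Delta+V(x)\quad\text{on }L^2(\R^n),
\]
where $V$ has a non-degenerate well $x_0$ inside an island $\isl$. A particle
placed in the well eventually tunnels into the surrounding sea. The ground state
of the well therefore becomes a resonance $\rho(h)$, and the width $|\im\rho(h)|$
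measures the rate of escape.

The existence of such resonances exponentially close to the real axis goes back
to \cite{CDKS,HS86}. For globally analytic $V$, Helffer and Sj\"ostrand
\cite{HS86} proved that
\begin{equation}\label{intro}
\im\rho(h)\sim-h^{\frac{1-n_\Gamma}2}e^{-2S/h}\sum_{j\ge0}f_jh^j,\qquad f_0>0.
\end{equation}
Here $S$ is the Agmon distance from $x_0$ to the sea, and $n_\Gamma$ is the
dimension of the set $\Gamma\subset\p\isl$ where the shortest paths arrive.
Fujii\'e, Lahmar-Benbernou and Martinez \cite{FLM} extended \eqref{intro} to
potentials that are merely smooth on a compact set. Their method was adapted to
molecular predissociation in \cite{GM}. In \cite{DM}, which deals with excited
states, the boundary of the island is crossed by Carleman estimates, but only
the exponential rate of the width is obtained.

The purpose of this paper is to give a simpler proof of the result of \cite{FLM}.

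In \cite{HS86,FLM}, the WKB solution is continued to an outgoing solution in the
sea, by means of a complex critical point of an Airy-type integral. For smooth
$V$, this is done in \cite{FLM} with almost-analytic extensions, in a layer of
thickness $(h\ln\frac1h)^{2/3}$. One must then prove propagation estimates at
that scale, and finally show that all the logarithms cancel.

We do not continue the WKB solution as a solution. In the model case
$V-E_0=-x$ on the line, our substitute is
\[
w(x)=\int_0^\infty e^{-(x\tau+\tau^3/3)/h}\,d\tau,\qquad
\text{for which}\quad(-h^2\p_x^2-x)w=-h .
\]
This function is real, it has the required WKB expansion for $x<0$, and it does
not oscillate for $x>0$. The error it leaves is not negligible, but it is
explicit, and it is not exponentially large on the side of the barrier. The same
construction works in general, and the proof has three steps.
\begin{enumerate}
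\item We construct a real function $w$ that satisfies $(P-\lambda)w\approx-r$,
where $\lambda$ is the Dirichlet eigenvalue of the well and $r$ is an explicit
source of size $e^{-S/h}$, concentrated on $\Gamma$.
\item One Agmon estimate and Green's formula give
$\im\rho\approx-\im\langle\cR(\lambda)r,r\rangle$, where $\cR$ is the outgoing
resolvent of the operator with the well filled up.
\item After division by $e^{-2S/h}$, this quantity is needed only modulo
$\ord(h^\infty)$. It is computed by the short-time propagator and stationary phase.
\end{enumerate}

Several ingredients come from earlier work. Filling up the well, gluing
resolvents and using Green's formula are as in \cite{HS86,FLM}. The geometric
facts of \S\ref{geom} are those of \cite[\S10]{HS86}; we prove them here for
smooth $V$. Agmon weights with a logarithmic correction are from \cite{HS84}.
The model integral above is Scorer's function \cite{Sc}, and our $w$ is an
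imaginary-time analogue of the parametrix of Melrose and Uhlmann \cite{MU}.
Step 2 is a form of Fermi's golden rule. The time integral in Step 3 is used for
the Helmholtz equation in \cite{Ca,Bo}. The description of tunneling by an
evolution in imaginary time followed by one in real time is familiar in physics
(see, e.g., \cite{CC,CW}).

The results are stated in \S\ref{results}, and the resonance is constructed in
\S\ref{existence}. The three steps occupy \S\ref{extension}, \S\ref{comparison}
and \S\ref{width}. Apart from the definition of resonances, elementary Riemannian
geometry and the classical description of a single well (Theorem \ref{well}), we
use only the textbook results listed in the Appendix.

\section{Assumptions and Main Results}\label{results}

We work under the hypotheses of \cite{FLM}.
\begin{itemize}
\item[{\bf (A1)}] $V\in C^\infty(\R^n;\R)$. For some compact set $K_0$ and some
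$\sigma_0,\sigma_1>0$, it has a holomorphic extension to
$\{x\in\C^n;\ |\im x|<\sigma_0|\re x|,\ \re x\notin K_0\}$, which is
$\ord(|x|^{-\sigma_1})$ at infinity.
\item[{\bf (A2)}] There are $E_0>0$, a bounded domain $\isl$ with smooth boundary
and a point $x_0\in\isl$ such that $V=E_0$ on $\{x_0\}\cup\p\isl$, $V>E_0$ on
$\isl\setminus\{x_0\}$, and $V''(x_0)>0$.
\item[{\bf (A3)}] Let $p=\xi^2+V(x)$. If $p(x,\xi)=E_0$ and $x\notin\isl$, then
$|\exp tH_p(x,\xi)|\to\infty$ as $t\to\pm\infty$.
\end{itemize}

Let $F\in C^\infty(\R^n;\R^n)$ vanish near $K_0$ and equal $x$ near infinity. For
small $\theta>0$, let $P_\theta$ be the distortion of $P$ along
$x\mapsto x+i\theta F(x)$. For $z$ near $E_0$, the operator $P_\theta-z:H^2\to L^2$
is Fredholm of index $0$. The eigenvalues of $P_\theta$ near $E_0$ do not depend
on $F$ or $\theta$, and they are the \emph{resonances} of $P$ (see \cite{Hu}).

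Put $U=V-E_0$. By (A3), $\nabla U\ne0$ on $\p\isl$. Let $d$ be the Agmon distance,
associated with $U_+dx^2$, and set
\[
\delta(x)=d(x,\R^n\setminus\isl),\qquad S=\delta(x_0),\qquad s(x)=S-\delta(x).
\]
Since $U$ vanishes simply on $\p\isl$, we have
\begin{equation}\label{basic}
s\le d(x_0,\cdot),\qquad|\nabla\delta|^2\le U_+\ \text{a.e.},\qquad
\delta\le CU_+^{3/2}\ \text{near }\p\isl.
\end{equation}
Let $q=\xi^2-U(x)$. In $\isl\setminus\{x_0\}$, the Agmon geodesics are the
projections of the trajectories of $H_q=2\xi\cdot\p_x+\nabla U\cdot\p_\xi$ in
$q^{-1}(0)$, and their length is $\int2|\xi|^2dt$.

Let $P_D$ be the Dirichlet realization of $P$ on $\{d(x_0,\cdot)<S-\eta\}$, with
$\eta>0$ small. The following facts are proved in \cite{HS84}; see also
\cite[Chapters 3, 4 and 6]{DS}.

\begin{thm}[Helffer--Sj\"ostrand]\label{well}
Near $x_0$, the function $\phi=d(x_0,\cdot)$ is smooth, and the graph of
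$\nabla\phi$ is the local unstable manifold of $(x_0,0)$ for $H_q$. The first
eigenvalue of $P_D$ is simple and has an expansion $\lambda\sim\sum_{j\ge0}E_jh^j$.
The rest of the spectrum lies above $\lambda+2\varepsilon_0h$, for some
$\varepsilon_0>0$. The normalized positive eigenfunction $u_D$ is exponentially
small in $H^1$ outside any neighborhood of $x_0$, and near $x_0$,
\[
u_D=h^{-n/4}e^{-\phi/h}\big(a+\ord(h^\infty)\big),\qquad
a\sim\sum_{j\ge0}a_j(x)h^j,\quad a_0>0,
\]
where the real functions $a_j$ solve the transport equations \eqref{transport}.
\end{thm}

The next statement identifies the resonance that we study. It is a weak form of
\cite[Theorem 2.2]{FLM}, and we prove it in \S\ref{existence}.

\begin{thm}\label{exist}
Assume {\rm(A1)--(A3)}. For small $h$, there is exactly one resonance
$\rho=\rho(h)$ in the disc $|z-\lambda|\le\varepsilon_0h$. With the distortion
chosen in \S\ref{existence}, there are $c_0>0$ and a solution of
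$P_\theta u=\rho u$ such that
\[
|\rho-\lambda|+\|u-u_D\|_{L^2(\R^n)}=\ord(e^{-c_0/h}).
\]
\end{thm}

The last hypothesis concerns the non-empty compact set
\[
\Gamma=\p\isl\cap\overline{\{d(x_0,\cdot)<S\}}.
\]
Let $\Lambda\subset q^{-1}(0)$ be the unstable manifold of $(x_0,0)$ for $H_q$,
and let $\pi(x,\xi)=x$. The \emph{caustic set} $\cC$ is the set of critical values
of the restriction of $\pi$ to a small neighborhood of $\Gamma\times\{0\}$ in
$\Lambda$. We shall see in \S\ref{geom} that $\Gamma\times\{0\}\subset\Lambda$, and
that $\cC$ is a hypersurface tangent to $\p\isl$ along $\Gamma$.
\begin{itemize}
\item[{\bf (A4)}] $\Gamma$ is a submanifold of $\p\isl$, of dimension $n_\Gamma$,
along which the contact between $\cC$ and $\p\isl$ is of order exactly $2$. That
is, $U\asymp\dist(\cdot,\Gamma)^2$ on $\cC$.
\end{itemize}

\begin{thm}\label{main}
Assume {\rm(A1)--(A4)}. Then
\[
\im\rho(h)=-h^{\frac{1-n_\Gamma}2}f(h)e^{-2S/h},
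\]
where $f(h)\sim\sum_{j\ge0}f_jh^j$ is a classical symbol and $f_0>0$.
\end{thm}

\begin{rem}
This is \cite[Theorem 2.3]{FLM}. In \S2 of that paper, $\cC$ is first introduced
by a formula involving $d$. The set that enters the proof there, in \S4.1, is the
caustic defined above. Our proof also gives the formula \eqref{f0} for $f_0$.
\end{rem}

\section{Proof of Theorem \ref{exist}}\label{existence}

Take $F(x)=\mu(x)x$ with $\mu(x)=\mu_1(|x|/R)$. Here $\mu_1$ is smooth and
non-decreasing, it vanishes exactly on $[0,1]$, and it equals $1$ on $[2,\infty)$.
We fix $\theta$ small and then $R$ large, with
$\overline{\isl}\cup K_0\subset\{|x|<R/4\}$. Thus $P_\theta=P$ for $|x|\le R$.

We fill up the well by a function $W\in C_0^\infty(\isl)$, supported near $x_0$,
with $W\ge0$ and $W(x_0)>0$. We write $\WF$ for the semiclassical wave front set.

\begin{prop}\label{nontrap}
Let $z=E_0+\ord(h)$, with $h$ small.
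\begin{enumerate}
\item[(i)] The resolvent $\cR(z)=(P_\theta+W-z)^{-1}$ exists. Its norm is
$\ord(h^{-1})$ on $L^2$, and $\ord(h^{-2})$ from $L^2$ to $H^1$.
\item[(ii)] Let $\|g\|=\ord(h^{-N})$ and $m\in\p\isl\times\{0\}$. If
$\exp(-tH_p)m\notin\WF(g)$ for all $t\ge0$, then $m\notin\WF(\cR(z)g)$.
\end{enumerate}
\end{prop}

\begin{proof}
Split $\xi$ into its radial and angular parts, and put
$\nu=\mu+x\cdot\nabla\mu$. Then $\mu\le\nu\le C$, uniformly in $R$, and the
principal symbol of $P_\theta$ is
\[
p_\theta=\frac{\xi_{\rm rad}^2}{(1+i\theta\nu)^2}
+\frac{\xi_{\rm ang}^2}{(1+i\theta\mu)^2}+V\big((1+i\theta\mu)x\big).
\]
By (A1) and Cauchy's inequalities, for $|x|\ge R/2$ we have
\[
\im p_\theta\le-\theta\mu\,(\xi^2-\epsilon_R),\qquad
|p_\theta|\le\xi^2+\epsilon_R,
\]
where $\epsilon_R\to0$ as $R\to\infty$. Hence, for large $R$, the zero set of
$p_\theta+W-E_0$ is the compact set
\[
Z=\{p=E_0,\ |x|\le R,\ x\notin\isl\}.
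\]
Moreover, $\im p_\theta\le0$ near $Z$, and
$|p_\theta+W-E_0|\ge c\langle\xi\rangle^2$ outside any neighborhood of $Z$.

On $Z$, the Hamilton field of $\re p_\theta+W$ is $H_p$. By (A3), every backward
trajectory leaves $Z$, and it then enters the elliptic region. The elliptic and
propagation estimates of \S\ref{appmicro} therefore give (ii), as well as
\[
\|v\|+\|h\nabla v\|\le Ch^{-1}\|(P_\theta+W-z)v\|+\ord(h^\infty)\|v\|.
\]
Since $P_\theta+W-z$ has index $0$, (i) follows.
\end{proof}

Now take cut-off functions $\psi_1,\psi_2,\psi_3$ supported near $x_0$, such that
$\psi_1=1$ near $\supp W$ and $\psi_{j+1}=1$ near $\supp\psi_j$. For
$|z-\lambda|=\varepsilon_0h$, set
\[
T(z)=\psi_3(P_D-z)^{-1}\psi_2+(1-\psi_1)\cR(z)(1-\psi_2).
\]
Then $\|T(z)\|=\ord(h^{-1})$, and
\[
(P_\theta-z)T(z)=I+[P,\psi_3](P_D-z)^{-1}\psi_2-[P,\psi_1]\cR(z)(1-\psi_2).
\]
Each commutator is supported in $\{V>E_0\}$, away from the cut-off on its right.
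By \eqref{localagmon}, both terms are $\ord(e^{-c/h})$, where $c>0$ may change
from line to line. So $P_\theta-z$ is invertible, with inverse
$T(z)+\ord(e^{-c/h})$. As $\cR(z)$ is holomorphic in the disc, the Riesz projection
of $P_\theta$ for this disc is
\[
\Pi=\langle\psi_2\,\cdot\,,u_D\rangle\psi_3u_D+\ord(e^{-c/h})
=\langle\,\cdot\,,u_D\rangle u_D+\ord(e^{-c/h}).
\]
Two projections at distance less than $1$ have the same rank, so $\Pi$ has rank
one. Put $u=\Pi\psi_3u_D$. Then $u=u_D+\ord(e^{-c/h})$ and
$(\rho-\lambda)u=\Pi[P,\psi_3]u_D=\ord(e^{-c/h})$. This proves
Theorem \ref{exist}.\qed

\medskip
Neither $\rho$ nor $u$ depends on $W$. From now on, we take $\supp W$ so small that
$\phi\le c_0/2$ on it, and that the expansion of $u_D$ in Theorem \ref{well} holds
there.

\section{Extension of the WKB Solution}\label{extension}

\subsection{Extension up to the Caustic Set}\label{geom}

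Since $U<0$ just outside $\overline{\isl}$, we have
$\pi\Lambda\subset\overline{\isl}$. For $m\in\Lambda$, let
$A(m)=\int_{-\infty}^02|\xi(t)|^2dt$ be the length of the backward trajectory of
$m$. As $\Lambda$ is Lagrangian, $dA=\xi\,dx$. Also,
\begin{equation}\label{Ages}
A(m)\ge d(x_0,\pi m)\ge s(\pi m).
\end{equation}
We set $\cG=\{m\in\Lambda;\ A(m)=s(\pi m)\}$ and $G=\pi\cG$. For $y\in\Gamma$, we
write $\gamma_y(t)=\exp tH_q(y,0)$ and $x_y(t)=\pi\gamma_y(t)$.

\begin{lem}\label{geodesics}
The set $\cG$ is compact, $\pi$ is injective on it, and
\[
\cG=\{(x_0,0)\}\cup\{\gamma_y(t);\ y\in\Gamma,\ t\le0\}.
\]
\end{lem}

\begin{proof}
The only zero of $H_q$ in $q^{-1}(0)$ above $\overline{\isl}$ is $(x_0,0)$. So a
trajectory in $\Lambda$ that stays away from $x_0$ gains a length bounded from
below in each unit of time. Let
$\cK=\{m\in\Lambda;\ A(m)=d(x_0,\pi m)\le S\}$. The backward trajectories from
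$\cK$ come close to $x_0$ within a bounded time. Being minimal, they then lie on
the graph of $\nabla\phi$. Hence $\cK$ and its closed subset $\cG$ are compact.

Every point with $d(x_0,\cdot)<S$ is reached by a minimal geodesic in $\isl$, so it
belongs to $\pi\cK$. Therefore, for $y\in\Gamma$, we have $(y,0)\in\cK$ and
$A(y,0)=S=s(y)$. The function $A-s\circ\pi$ is non-negative and non-decreasing
along the flow, so $\gamma_y(t)\in\cG$ for $t\le0$.

Conversely, let $m\in\cG$ with $x=\pi m\in\isl\setminus\{x_0\}$. On a small geodesic
sphere around $x$, choose $x'$ with $\delta(x)=d(x,x')+\delta(x')$. The path that
follows the trajectory of $m$ from $x_0$ to $x$, and then the geodesic from $x$ to
$x'$, has length $s(x')$. It is thus minimal and has no corner. This shows that $x$
determines $m$, and that the forward trajectory of $m$ stays in $\cG$ until it
reaches $\p\isl$. It does so in finite time, because $A\le S$ on $\cG$. Finally, a
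point of $\cG$ above $\p\isl$ has $\xi=0$ and is a limit of points where $A<S$, so
it lies in $\Gamma\times\{0\}$.
\end{proof}

We replace $\Lambda$ by the image of a local unstable manifold under the flow at
a large time. This is an embedded, backward invariant manifold containing $\cG$.

\begin{lem}\label{second}
Let $y\in\Gamma$. For $t<0$, the map $d\pi$ is injective on
$T_{\gamma_y(t)}\Lambda$. On $T_{(y,0)}\Lambda$, its kernel is $\R H_q$, and
$\Xi\cdot X\ge0$ for all $(X,\Xi)\in T_{(y,0)}\Lambda$.
\end{lem}

\begin{proof}
Take $T$ large. Call a Lipschitz map $X:[-T,0]\to\R^n$ admissible if
$X(0)\cdot\nabla U(y)=0$. For such an $X$, put $x^\sigma=x_y+\sigma X$ and
\[
I(\sigma)=\phi(x^\sigma(-T))
+\int_{-T}^0\Big(\tfrac14|\dot x^\sigma|^2+U(x^\sigma)\Big)dt .
\]
Then $I(0)=S$. Since $\frac14|\dot x|^2+U\ge U_+^{1/2}|\dot x|-U_-$, we have
\[
I(\sigma)\ge S-\delta(x^\sigma(0))-\int_{-T}^0U_-(x^\sigma)\,dt .
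\]
By admissibility, $U(x^\sigma(0))=\ord(\sigma^2)$ and
$U(x^\sigma(t))\ge ct^2-C|\sigma t|-C\sigma^2$. With \eqref{basic}, this gives
$I(\sigma)\ge S-C|\sigma|^3$. Hence the quadratic form
\[
Q(X,X)=I''(0)=\phi''X(-T)\cdot X(-T)
+\int_{-T}^0\Big(\tfrac12|\dot X|^2+U''X\cdot X\Big)dt
\]
is non-negative on admissible maps.

Let $(X,\Xi)(t)\in T_{\gamma_y(t)}\Lambda$ solve the linearized equations
$\dot X=2\Xi$, $\dot\Xi=U''X$. Then $\Xi(-T)=\phi''X(-T)$, and $X$ is admissible
because $\Lambda\subset q^{-1}(0)$. Integration by parts gives
$\Xi(0)\cdot X(0)=Q(X,X)\ge0$.

Suppose that $X(t_1)=0$ for some $t_1\in(-T,0]$, and let
$X_1=\mathbf 1_{\{t\le t_1\}}X$. For every admissible $Y$, we find
$Q(X_1,Y)=\Xi(t_1)\cdot Y(t_1)$. In particular $Q(X_1,X_1)=0$, so $Q(X_1,Y)=0$ by
the Cauchy--Schwarz inequality. If $t_1<0$, this forces $\Xi(t_1)=0$. If $t_1=0$,
it forces $\Xi(0)\in\R\nabla U(y)$, and $H_q(y,0)=(0,\nabla U(y))$.
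\end{proof}

By these two lemmas, $\pi$ maps a neighborhood of
$\cG\setminus(\Gamma\times\{0\})$ in $\Lambda$ diffeomorphically onto an open set
$\Omega_0\subset\isl$. We may take this neighborhood backward invariant. Then
$\phi=A\circ\pi^{-1}$ extends $\phi$ to $\Omega_0$ and solves $|\nabla\phi|^2=U$.
By \eqref{Ages}, $\phi\ge s$, with equality only on $G$. We extend the $a_j$ to
$\Omega_0$ by integrating
\begin{equation}\label{transport}
(2\nabla\phi\cdot\nabla+\Delta\phi-E_1)a_j
=\Delta a_{j-1}+\sum_{k=2}^{j+1}E_ka_{j+1-k}\qquad(a_{-1}=0).
\end{equation}
Note that $a_0$ stays positive. With a real Borel sum $a$, we obtain, locally
uniformly in $\Omega_0$,
\begin{equation}\label{w0}
w_0=h^{-n/4}e^{-\phi/h}a,\qquad(P-\lambda)w_0=\ord(h^\infty e^{-\phi/h}).
\end{equation}

We now describe the caustic. Let $y\in\Gamma$. By Lemma \ref{second},
$d\pi(T_{(y,0)}\Lambda)=\nabla U(y)^\perp$. The vector $d\pi(H_q)=2\xi$ vanishes at
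$(y,0)$, and its derivative along the flow is $2\nabla U(y)$. So $\det d\pi$ has a
simple zero in the direction $H_q$. Near $\Gamma\times\{0\}$, the critical set of
$\pi|_\Lambda$ is therefore a hypersurface $\Sigma$ of $\Lambda$, transversal to
$H_q$, and $\pi$ maps $\Sigma$ diffeomorphically onto a hypersurface $\cC$ with
$T_y\cC=T_y\p\isl$.

\begin{lem}\label{phi0}
There is a function $\Phi_0\in C^\infty(\R^n;\R)$, constant near infinity, such that:
\begin{enumerate}
\item[(i)] for $x\in\cC$ near $\Gamma$, the point $m=(x,\nabla\Phi_0(x))$ belongs to
$\Sigma$, and $\Phi_0(x)=A(m)$;
\item[(ii)] $\Phi_0=S$ on $\Gamma$, $\Phi_0>S$ elsewhere, and
$\ker\Phi_0''(y)=T_y\Gamma$ for $y\in\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $A|_\Sigma$ as a function $A_\cC$ on $\cC$. At $(x,\xi)\in\Sigma$, the range
of $d\pi$ is $T_x\cC$, and it contains $2\xi$. As $dA=\xi\,dx$, it follows that
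$\xi=\nabla A_\cC(x)$, the gradient being taken in $\cC$. Hence
\[
U=|\nabla A_\cC|^2\quad\text{on }\cC .
\]
At $y\in\Gamma$, we have $A_\cC=S$ and $\nabla A_\cC=0$, and the Hessian of $A_\cC$
is non-negative by Lemma \ref{second}. By the last identity and (A4), the kernel
of this Hessian is $T_y\Gamma$. Near $\Gamma$, put
$\Phi_0(x)=A_\cC(\hat x)+|x-\hat x|^2$, where $\hat x$ is the point of $\cC$ nearest
to $x$. Then join this function to the constant $S+1$ by a cut-off.
\end{proof}

\subsection{Extension Beyond the Caustic Set}

For small $\tau\ge0$, let $\Phi(\tau,x)$ be the smooth real solution of
\[
\p_\tau\Phi=q(x,\nabla\Phi),\qquad\Phi(0,\cdot)=\Phi_0 .
\]
Its characteristics are
$(x,\nabla\Phi(\tau,x))=\exp(-\tau H_q)(y,\nabla\Phi_0(y))$. Along such a curve,
$\p_\tau\Phi$ is the constant $\cE(y)=q(y,\nabla\Phi_0(y))$, and the derivative of
$\Phi$ is $\cE(y)-2|\xi|^2$. The function $\cE$ vanishes on $\cC$, and
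$\nabla\cE=-\nabla U\ne0$ on $\Gamma$. So $\cE^{-1}(0)=\cC$ near $\Gamma$. By
Lemma \ref{phi0}(i), for small $\tau$ and $x$ near $\Gamma$, we conclude that
\begin{equation}\label{crit}
\begin{gathered}
\text{if }\p_\tau\Phi(\tau,x)=0,\text{ then }m=(x,\nabla\Phi(\tau,x))\in\Lambda,\\
\exp(\tau H_q)m\in\Sigma\quad\text{and}\quad\Phi(\tau,x)=A(m).
\end{gathered}
\end{equation}

\begin{lem}\label{phase}
There are $\tau_1>0$ and an open neighborhood $\Omega_1$ of $\Gamma$ such that:
\begin{enumerate}
\item[(i)] $\Phi(\tau_1,\cdot)>S$ on $\Omega_1$;
\item[(ii)] $\Phi(\tau,x)\ge s(x)$ on $[0,\tau_1]\times\Omega_1$, with strict
inequality if $x\notin G$;
\item[(iii)] if $y\in\Gamma$, $0<\tau<\tau_1$ and $x_y(-\tau)\in\Omega_1$, then for
$x$ near $x_y(-\tau)$ the function $\Phi(\cdot,x)$ attains its minimum over
$[0,\tau_1]$ at a single point. This point is non-degenerate and close to $\tau$,
and the minimum is $\phi(x)$.
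\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in\Gamma$. At $(0,y)$, we have $\nabla\Phi=0$ and
$\nabla\p_\tau\Phi=-\nabla U$. From $\p_\tau^2\Phi=2\nabla\Phi\cdot\nabla\p_\tau\Phi$,
we get $\p_\tau\Phi=\p_\tau^2\Phi=0$ and $\p_\tau^3\Phi=2|\nabla U|^2$ at that point.
Since $x_y(-\tau)=y+\ord(\tau^2)$, it follows that
\begin{align*}
\Phi(\tau,y)&=S+\tfrac13|\nabla U(y)|^2\tau^3+\ord(\tau^4),\\
(\p_\tau^2\Phi)(\tau,x_y(-\tau))&=2|\nabla U(y)|^2\tau+\ord(\tau^2).
\end{align*}
Choose $\tau_1$ small, and then $\Omega_1$ small. Then (i) holds, \eqref{crit}
applies on $[0,\tau_1]\times\Omega_1$, the second expression above is positive for
$0<\tau\le\tau_1$, and no trajectory meets $\Sigma$ twice within time $\tau_1$.

For $x\in\Omega_1$, let $\tau'$ minimize $\Phi(\cdot,x)$, and suppose that
$\Phi(\tau',x)\le s(x)$. Since $s\le S$, (i) excludes $\tau'=\tau_1$. If $\tau'=0$,
then $x\in\Gamma$ and equality holds, by Lemma \ref{phi0}(ii). Otherwise $\tau'$ is a
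critical point, and \eqref{crit} and \eqref{Ages} show that equality holds and that
$(x,\nabla\Phi(\tau',x))\in\cG$. This proves (ii).

If $x=x_y(-\tau)$, then $\tau$ is a critical point with value $s(x)$, hence a
minimizer, and it is non-degenerate. Any minimizer $\tau'$ gives a point of $\cG$
above $x$, which must be $\gamma_y(-\tau)$. The trajectory of this point meets
$\Sigma$ at times $\tau$ and $\tau'$, so $\tau'=\tau$. A unique non-degenerate
interior minimum persists for nearby $x$, and its value is $\phi(x)$ by \eqref{crit}.
\end{proof}

Fix a small $\tau_2\in(0,\tau_1/2)$. After removing from $\Omega_1$ the compact set
$\{x_0\}\cup\{x_y(t);\ y\in\Gamma,\ t\le-2\tau_2\}$, we have
\[
G\cap\Omega_1=\{x_y(-\tau);\ y\in\Gamma,\ 0\le\tau<2\tau_2\}.
\]

Let $b_0,b_1,\dots$ be real smooth functions, supported in a common compact set,
to be chosen below. Along the characteristics, we solve
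\[
(-\p_\tau+2\nabla\Phi\cdot\nabla+\Delta\Phi-E_1)\beta_j
=\Delta\beta_{j-1}+\sum_{k=2}^{j+1}E_k\beta_{j+1-k},\qquad\beta_j|_{\tau=0}=b_j,
\]
with $\beta_{-1}=0$. A real Borel sum $\beta\sim\sum\beta_jh^j$ then satisfies
\[
(P-\lambda-h\p_\tau)(e^{-\Phi/h}\beta)=\ord(h^\infty e^{-\Phi/h}).
\]
We put $b=\beta|_{\tau=0}$ and, for $x\in\Omega_1$,
\[
w_1(x)=h^{-\frac n4-\frac12}\int_0^{\tau_1}e^{-\Phi(\tau,x)/h}\beta(\tau,x,h)\,d\tau .
\]
Integrating the previous relation in $\tau$, we obtain
\begin{equation}\label{w1}
(P-\lambda)w_1=h^{\frac12-\frac n4}\Big[e^{-\Phi/h}\beta\Big]_{\tau=0}^{\tau=\tau_1}
+\ord\big(h^\infty e^{-\min_\tau\Phi/h}\big).
\end{equation}

\begin{lem}\label{match}
The $b_j$ can be chosen so that $b_0>0$ on $\Gamma$ and
$w_1-w_0=\ord(h^\infty e^{-\phi/h})$, together with its derivatives, near each point
of $(G\cap\Omega_1)\setminus\Gamma$.
\end{lem}

\begin{proof}
Near such a point, Lemma \ref{phase}(iii) and Laplace's method give
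\[
w_1\sim h^{-n/4}e^{-\phi/h}\sum_{j\ge0}\tilde a_jh^j,\qquad
\tilde a_j=\Big(\frac{2\pi}{\p_\tau^2\Phi}\Big)^{1/2}\beta_j
+(\text{terms in }\beta_0,\dots,\beta_{j-1}).
\]
The right-hand side of the last formula is evaluated at the critical point, and
the expansion can be differentiated. The endpoint terms in \eqref{w1} are
exponentially smaller than $e^{-\phi/h}$ there, so the $\tilde a_j$ solve
\eqref{transport}.

The points $x=\pi\exp(-\tau_2H_q)(y,\nabla\Phi_0(y))$, with $y\in\cC$ near $\Gamma$,
form a hypersurface transversal to $\nabla\phi$. Once $b_0,\dots,b_{j-1}$ are fixed,
$\tilde a_j(x)$ is an affine function of $b_j(y)$ with positive slope, and it is
linear if $j=0$. We can therefore choose $b_j|_\cC$ inductively, on a fixed
neighborhood of $\Gamma$, so that $\tilde a_j=a_j$ on this hypersurface. Then
$b_0>0$ on $\Gamma$. We extend the $b_j$ smoothly to $\R^n$. Uniqueness for
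\eqref{transport} gives $\tilde a_j=a_j$ near $x_y(-\tau)$, for all $y\in\Gamma$ and
$0<\tau<2\tau_2$.
\end{proof}

\subsection{The Global Quasimode}

Choose real functions $\chi_j\in C_0^\infty(\Omega_j)$, $j=0,1$, supported in
$\{|x|<R/3\}$, with $\chi_0+\chi_1=1$ near $G$. Then $\chi_0=1$ near $x_0$ and
$\chi_1=1$ near $\Gamma$. Set
\begin{equation}\label{defr}
w=\chi_0w_0+\chi_1w_1,\qquad r=h^{\frac12-\frac n4}\chi_1b\,e^{-\Phi_0/h}.
\end{equation}
Shrinking $\supp W$ once more, we may assume that $w=w_0$ on it.

\begin{prop}\label{quasi}
Uniformly on $\R^n$, we have $w=\ord(h^{-\frac n4-\frac12}e^{-s/h})$ and
\[
(P-\lambda)w=-r+\ord(h^\infty e^{-s/h}).
\]
\end{prop}

\begin{proof}
The bound on $w$ follows from $\phi\ge s$ and $\Phi\ge s$. By \eqref{w0}, \eqref{w1}
and Lemma \ref{phase}(i)--(ii), it remains to estimate $[P,\chi_0]w_0+[P,\chi_1]w_1$
near each point of $\supp\chi_0\cup\supp\chi_1$. Near a point of $G$, this sum either
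vanishes or equals $[P,\chi_0](w_0-w_1)$, and Lemma \ref{match} applies. Near any
other point, the phases are strictly greater than $s$, so both terms are
exponentially smaller than $e^{-s/h}$.
\end{proof}

\section{Comparison in the Sea}\label{comparison}

Fix a real function $\kappa\in C_0^\infty(\{|x|<R\})$ with $\kappa=1$ for $|x|\le R/2$.
The next lemma says that the contribution of a source at $x$ to the solution in the
sea is damped by $e^{-\delta(x)/h}$, up to a power of $h$.

\begin{lem}\label{weighted}
Let $z=E_0+\ord(h)$. There is $N$ such that, for all $g\in L^2$ supported in
$\{|x|\le R/2\}$,
\[
\|\cR(z)g\|_{H^1(\R^n\setminus\overline{\isl})}\le Ch^{-N}\|e^{-\delta/h}g\| .
\]
\end{lem}

\begin{proof}
Let $K$ be a large constant, and put
\[
\varphi=-\delta+Kh\ln\Big(1+\frac\delta{Kh}\Big),\qquad
W_1=(2+\sup|U|)\,\mathbf 1_{\{\delta\le Kh\}} .
\]
Then $\nabla\varphi=-\frac\delta{\delta+Kh}\nabla\delta$. By \eqref{basic}, we have
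$|\nabla\delta|^2\le U+W$ and $\delta\le C_1(U+W)$ in $\isl$. Hence, on $\{\delta>Kh\}$,
\[
U+W-|\nabla\varphi|^2\ge(U+W)\frac{Kh}{\delta+Kh}\ge\frac{Kh}{2C_1}.
\]
On $\{\delta\le Kh\}$, we have $U+W+W_1-|\nabla\varphi|^2\ge2$. So, for large $K$,
\[
V+W+W_1-\re z-|\nabla\varphi|^2\ge h\quad\text{a.e. on }\R^n .
\]
In particular $v=(P+W+W_1-z)^{-1}g$ exists, and \eqref{agmon} gives
\[
\|e^{\varphi/h}v\|_{H^1}\le Ch^{-2}\|e^{\varphi/h}g\|\le Ch^{-2-K}\|e^{-\delta/h}g\| .
\]
Applying $P_\theta+W-z$ to $\kappa v$, we find
\[
\cR(z)g=\kappa v+\cR(z)\big(\kappa W_1v-[P,\kappa]v\big).
\]
We have $\varphi\ge-Kh$ on $\supp W_1$, and $\varphi=0$ outside $\isl$. The lemma now
follows from Proposition \ref{nontrap}(i).
\end{proof}

\begin{prop}\label{golden}
We have
$\im\rho=-\big(1+\ord(h^\infty)\big)\im\langle\cR(\lambda)r,r\rangle
+\ord(h^\infty e^{-2S/h})$.
\end{prop}

\begin{proof}
Write $(P_\theta+W-\rho)(u-w)=r+g$, where
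\[
g=W(u-u_D)+W(u_D-w_0)+(\rho-\lambda)w-\big((P-\lambda)w+r\big).
\]
Each of these four terms is $\ord(h^\infty)$ in $L^2$ after multiplication by
$e^{s/h}$. For the first, use Theorem \ref{exist} and the bound $s\le c_0/2$ on
$\supp W$. For the second, use Theorem \ref{well}. For the last two, use
Theorem \ref{exist} and Proposition \ref{quasi}. Thus
$\|e^{-\delta/h}g\|=\ord(h^\infty e^{-S/h})$.

Put $v=\cR(\lambda)r$. Since $\Phi_0\ge S$, we have $\|v\|_{H^1}=\ord(h^{-N}e^{-S/h})$
for some $N$. Also,
\[
u=w+v+(\rho-\lambda)\cR(\rho)v+\cR(\rho)g .
\]
By Lemma \ref{weighted}, it follows that
\begin{equation}\label{uv}
\|u-v\|_{H^1(\{|x|>R/3\})}=\ord(h^\infty e^{-S/h}).
\end{equation}

For any $v'\in H^2$, Green's formula gives
\[
J(v'):=\im\langle Pv',\kappa v'\rangle
=h^2\im\int(\nabla\kappa\cdot\nabla v')\,\overline{v'}\,dx .
\]
On $\supp\kappa$, we have $Pu=\rho u$ and $(P+W-\lambda)v=r$. Hence
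\[
J(u)=\im\rho\int\kappa|u|^2dx=\big(1+\ord(h^\infty)\big)\im\rho,\qquad
J(v)=-\im\langle v,r\rangle .
\]
Finally, $J(u)-J(v)=\ord(h^\infty e^{-2S/h})$ by \eqref{uv}.
\end{proof}

\section{Asymptotics of the Width}\label{width}

Put $r_0=e^{S/h}r$ and $r_t=e^{-it(P-\lambda)/h}r_0$. Since
$|\nabla\Phi_0|^2\le C(\Phi_0-S)$, we have
$(hD)^\alpha r_0=\ord(h^{\frac12-\frac n4+\frac{|\alpha|}2})$ for all $\alpha$.
Moreover, $r_0$ is exponentially small away from $\Gamma$. So $r_0$ is microlocalized
on $\Gamma\times\{0\}$, and for small $t$, $r_t$ is microlocalized on
$\exp tH_p(\Gamma\times\{0\})$. Let $\chi\in C_0^\infty(\R)$ be real and even, with
small support, and equal to $1$ near $0$.

\begin{lem}\label{time}
We have
\[
\im\langle\cR(\lambda)r_0,r_0\rangle
=\frac1{2h}\int_\R\chi(t)\langle r_t,r_0\rangle\,dt+\ord(h^\infty).
\]
\end{lem}

\begin{proof}
Set
\[
v=\frac ih\,\kappa\int_0^\infty\chi(t)r_t\,dt,\qquad
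g=\kappa\int_0^\infty\chi'(t)r_t\,dt .
\]
For $t\in\supp\chi$, the function $r_t$ is $\ord(h^\infty)$ in $H^1$ near $\supp W$
and $\supp\nabla\kappa$. An integration by parts in $t$ therefore gives
$(P_\theta+W-\lambda)v=r_0+g+\ord(h^\infty)$. Hence
\[
\cR(\lambda)r_0=v-\cR(\lambda)g+\ord(h^\infty).
\]

No trajectory of $H_p$ passes through $\Gamma\times\{0\}$ at two different times.
Indeed, its projection $x(t)$ is even about each time at which $\xi=0$, so it would
be periodic, contrary to (A3). As
$\WF(g)\subset\bigcup_{t>0}\exp tH_p(\Gamma\times\{0\})$, Proposition
\ref{nontrap}(ii) shows that $\WF(\cR(\lambda)g)$ does not meet $\Gamma\times\{0\}$.
Thus $\langle\cR(\lambda)g,r_0\rangle=\ord(h^\infty)$. It remains to take the imaginary
part of $\langle v,r_0\rangle$, using
$\langle r_{-t},r_0\rangle=\overline{\langle r_t,r_0\rangle}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
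By \eqref{defr} and \eqref{propagator}, the right-hand side in Lemma \ref{time} is,
modulo $\ord(h^\infty)$,
\begin{equation}\label{final}
\frac{h^{-n/2}}{2(2\pi h)^n}\int e^{i\Psi/h}\,
\chi(t)\,\alpha(t,x,\eta,h)\,(\chi_1b)(x)\,(\chi_1b)(x')\,dt\,dx\,dx'\,d\eta,
\end{equation}
where
\[
\Psi=\psi(t,x,\eta)-x'\cdot\eta+i(\Phi_0(x)-S)+i(\Phi_0(x')-S).
\]
We have $\im\Psi\ge0$. If $\im\Psi=0$ and $d\Psi=0$, then $x,x'\in\Gamma$, $\eta=0$ and
$\exp tH_p(x',0)=(x,0)$. As we have just seen, this forces $t=0$ and $x=x'$. So only
a neighborhood of the set $\{t=0,\ \eta=0,\ x=x'\in\Gamma\}$ contributes.

In this neighborhood, write $x=y+X$ and $x'=y+Y$, where $y\in\Gamma$, $Y\in\R^n$, and
$X$ lies in the normal space $N_y$ of $\Gamma$ in $\R^n$. We treat $y$ as a parameter.
The matrix $M_y=\Phi_0''(y)$ is non-negative, with kernel $T_y\Gamma$ and range $N_y$,
and $\nabla V(y)\in N_y\setminus\{0\}$. Since
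\[
\psi=x\cdot\eta-t(\eta^2+U(x))+\ord(t^2|\eta|+|t|^3),
\]
the phase $\Psi$ equals, up to terms of third order in $(t,X,Y,\eta)$,
\[
\Psi_2=(X-Y)\cdot\eta-t\,\nabla V(y)\cdot X
+\frac i2\big(M_yX\cdot X+M_yY\cdot Y\big).
\]
This quadratic form is non-degenerate. Indeed, a complex vector in its kernel
satisfies
\[
X=Y,\qquad\eta=iM_yX,\qquad\nabla V(y)\cdot X=0,\qquad2iM_yX=t\,\nabla V(y).
\]
Multiplying the last equation by $\overline X$ gives $X=0$, and then $t=0$ and
$\eta=0$.

We apply stationary phase in these $3n+1-n_\Gamma$ variables, and integrate over
$y\in\Gamma$. This shows that \eqref{final} is a classical symbol times
\[
h^{-\frac{3n}2}\,h^{\frac{3n+1-n_\Gamma}2}=h^{\frac{1-n_\Gamma}2}.
\]
To find the leading coefficient, we integrate $e^{i\Psi_2}$ first in $\eta$ and $t$.
With $\delta_0$ denoting the Dirac mass, this produces
$(2\pi)^{n+1}\delta_0(X-Y)\,\delta_0(\nabla V(y)\cdot X)$. What remains is the integral
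of $e^{-M_yX\cdot X}$ over $N_y\cap T_y\p\isl$, a space of dimension $n-1-n_\Gamma$.
Let $M_y^\perp>0$ be the restriction of the form $M_y$ to this space, and let
$d\sigma$ be the Riemannian measure on $\Gamma$. We obtain
\begin{equation}\label{f0}
f_0=\pi^{\frac{n+1-n_\Gamma}2}\int_\Gamma
\frac{b_0(y)^2}{|\nabla V(y)|\sqrt{\det M_y^\perp}}\,d\sigma(y),
\end{equation}
which is positive by Lemma \ref{match}. The theorem now follows from
Proposition \ref{golden} and Lemma \ref{time}.
\end{proof}

\section{Appendix}

We state here the standard results used above.

\subsection{Agmon Estimates}
(See \cite[Chapter 6]{DS}.) Let $V_1$ be bounded and real, let $\varphi$ be bounded,
real and Lipschitz, and let $v\in H^2$. Then
\begin{multline}\label{agmon}
\re\langle e^{\varphi/h}(-h^2\Delta+V_1-z)v,e^{\varphi/h}v\rangle\\
=\|h\nabla(e^{\varphi/h}v)\|^2+\int(V_1-\re z-|\nabla\varphi|^2)|e^{\varphi/h}v|^2dx .
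\end{multline}
As a consequence, let $\omega'\Subset\omega\Subset\{V>E_0\}$ be open, and suppose that
$(P-z)v=0$ in $\omega$, with $z=E_0+\ord(h)$. Then, for some $c>0$,
\begin{equation}\label{localagmon}
\|v\|_{H^1(\omega')}\le Ce^{-c/h}\|v\|_{L^2(\omega)} .
\end{equation}

\subsection{Elliptic and Propagation Estimates}\label{appmicro}
(See \cite[Appendix E, in particular Theorem E.47]{DZ} and \cite[Chapter 4]{Zw}.)
Let $L$ be a second-order semiclassical differential operator, whose coefficients are
bounded with all their derivatives, and let $\ell$ be its principal symbol. Let
$B,B_1,B_2$ be semiclassical pseudodifferential operators of order $0$.

If $|\ell|\ge c\langle\xi\rangle^2$ near the support of the symbol of $B$, then
\[
\|Bv\|+\|h\nabla Bv\|\le C\|Lv\|+\ord(h^\infty)\|v\| .
\]
Moreover, $\WF(v)\subset\WF(Lv)\cup\ell^{-1}(0)$ if $v$ is polynomially bounded.

Suppose next that $B,B_1,B_2$ are compactly microlocalized, and that $\im\ell\le0$ on
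$\WF(B_2)$. Suppose also that each backward trajectory of $H_{\re\ell}$ from $\WF(B)$
reaches the elliptic set of $B_1$ without leaving that of $B_2$. Then
\[
\|Bv\|\le C\|B_1v\|+Ch^{-1}\|B_2Lv\|+\ord(h^\infty)\|v\| .
\]

\subsection{The Propagator for Short Times}
(See \cite[Chapters 10 and 11]{Zw}.) Let $g$ be polynomially bounded and
microlocalized on a compact set $Z\subset T^*\R^n$. For small $|t|$, the function
$e^{-it(P-\lambda)/h}g$ is microlocalized on $\exp tH_p(Z)$. Uniformly in $t$, and
modulo $\ord(h^\infty)$, it equals
\begin{equation}\label{propagator}
\frac1{(2\pi h)^n}\iint e^{i(\psi(t,x,\eta)-x'\cdot\eta)/h}
\alpha(t,x,\eta,h)\,g(x')\,dx'\,d\eta .
\end{equation}
Here $\p_t\psi+p(x,\nabla_x\psi)=E_0$ and $\psi|_{t=0}=x\cdot\eta$, so that
$\exp tH_p(\nabla_\eta\psi,\eta)=(x,\nabla_x\psi)$. The amplitude $\alpha$ is a
classical symbol, compactly supported in $(x,\eta)$, and $\alpha|_{t=0}=1$ near $Z$.
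It includes the classical symbol $e^{it(\lambda-E_0)/h}$ as a factor.

\subsection{Stationary Phase}
(See \cite[Theorems 7.7.1 and 7.7.5]{Ho}.) Let $\Psi$ be smooth on $\R^k$ with
$\im\Psi\ge0$, and let $A\sim\sum A_jh^j$ be a compactly supported classical symbol.
If $\im\Psi+|d\Psi|>0$ on $\supp A$, then $\int e^{i\Psi/h}A\,d\zeta=\ord(h^\infty)$.
If $\Psi=\Psi_2+\ord(|\zeta|^3)$ for a non-degenerate quadratic form $\Psi_2$, and $A$
is supported near $0$, then this integral is $h^{k/2}$ times a classical symbol with
leading term
\[
A_0(0)\lim_{\epsilon\to0^+}\int e^{i\Psi_2(\zeta)-\epsilon|\zeta|^2}d\zeta .
\]
Both statements hold uniformly with respect to a smooth parameter in a compact set.

\end{document}
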